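\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{example}{Example}[section]
\newcommand{\A}{\mathsf{A}}
\newcommand{\D}{\mathsf{D}}

\begin{document}
\title{A conditional correlation inequality for descents and derangements}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Eriksen, Freij and W\"astlund showed that, with one exception, prescribing descents in a random permutation does not decrease its chance of being a derangement. We show that each single descent has this effect, whatever ascents and descents have been prescribed elsewhere. The result holds for all lengths, apart from two explicit families in which the inequality is reversed. In particular, with these exceptions, the proportion of derangements among the permutations with descent set exactly $S$ is a weakly increasing function of $S$. We also extend the dominance inequality of Eriksen, Freij and W\"astlund to arbitrary patterns in the remaining blocks.
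\end{abstract}

A permutation $\pi$ of $[n]=\{1,\dots,n\}$ has a \emph{descent} at $i$ if $\pi_i>\pi_{i+1}$, and an \emph{ascent} at $i$ if $\pi_i<\pi_{i+1}$. It is a \emph{derangement} if it has no fixed point. Han and Xin \cite{HX} found a generating function for the derangements that descend in blocks of given lengths. Eriksen, Freij and W\"astlund \cite{EFW} proved it combinatorially. They also showed that the proportion of derangements grows with the block lengths in the dominance order, except at a single block of odd length. Consequently, having descents at all positions of a given set is positively correlated with being a derangement, with the same exception.

Their inequality concerns an average over all descent sets containing the given one, and its proof uses that the breaks between the blocks are left free. In this article we compare individual descent sets. More generally, we prescribe ascents at some positions and descents at others, and determine exactly when a descent at one further position is negatively correlated with being a derangement. This happens only for the decreasing permutation of odd length, and for one configuration of each even length $n\ge4$ and its mirror image. The statements are in Section~\ref{sec:result}.

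The proportion of derangements is an alternating sum, so the task is to control cancellation. In Section~\ref{sec:expansion} we write the effect of one descent as a nonnegative combination of similar sums attached to Young diagrams. These are studied in Sections~\ref{sec:rect} and~\ref{sec:small}. Exact descent sets are treated in Section~\ref{sec:exact}, and free positions are added in Section~\ref{sec:free}.

The enumeration of permutations by descent set and fixed points goes back to \cite{DW,GR}; see \cite{GZ} for later developments. Steinhardt \cite{St} counted derangements with both ascending and descending blocks, solving several problems from \cite{EFW}. Pinsky \cite{Pi} studied the influence of fixed points on inversions. We know of no earlier monotonicity theorem for exact descent sets.

\section{Definitions and examples}

We write $(x)_j$ and $x^{(j)}$ for the falling and rising factorials. A \emph{pattern} on $[n]$ is a word $w$ of length $n-1$ in the letters $\A,*,\D$. A permutation \emph{follows} $w$ if it has an ascent at every $\A$ and a descent at every $\D$. Let $p(w)$ be the proportion of derangements among these permutations. The stars cut $[n]$ into \emph{blocks}. A block is \emph{descending} if it carries no $\A$, and \emph{ascending} if it carries no $\D$.

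A pattern without stars is identified with its descent set $S\subseteq[n-1]$. Conjugation by the decreasing permutation shows that $p$ is invariant under the \emph{reflection} $S\mapsto n-S$.

\begin{example}
For $n=4$, the nine derangements are distributed as follows.
\[
\begin{array}{c|cccccccc}
w&\A\A\A&\D\A\A&\A\D\A&\A\A\D&\D\D\A&\D\A\D&\A\D\D&\D\D\D\\\hline
p(w)&0/1&1/3&2/5&1/3&1/3&2/5&1/3&1/1
\end{array}
\]
Changing an $\A$ to a $\D$ lowers $p$ only if we start from $\A\D\A$.
\end{example}

Let $d(\mathbf a)$ count the derangements that descend in consecutive blocks of lengths $\mathbf a=(a_1,a_2,\dots)$. We use two published results.

\begin{theorem}[\cite{HX,EFW}]\label{thm:HX}
The number $d(\mathbf a)$ is the coefficient of $\prod x_i^{a_i}$ in $(1-\sum x_i)^{-1}\prod(1+x_i)^{-1}$.
\end{theorem}

\begin{theorem}[\cite{EFW}]\label{thm:EFW}
Let $\mathbf a$ and $\mathbf b$ be compositions of $n$ such that, after sorting, $\mathbf a$ dominates $\mathbf b$. If $\mathbf a$ is not a single odd part, then $d(\mathbf a)\prod a_i!\ge d(\mathbf b)\prod b_i!$.
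\end{theorem}

\section{A conditional correlation result}\label{sec:result}

\begin{theorem}\label{thm:main}
Let $u$ and $v$ be words in $\A,*,\D$ of total length $n-2$. Then
\[
p(u\A v)\le p(u{*}v)\le p(u\D v),
\]
except in the following cases, where both inequalities are strictly reversed:
\begin{enumerate}
\item[(i)] $n$ is odd and $uv=\D^{n-2}$;
\item[(ii)] $n\ge4$ is even and $(u,v)$ is $(\emptyset,\D^{n-3}\A)$ or $(\A\D^{n-3},\emptyset)$.
\end{enumerate}
\end{theorem}

The middle term is an average of the other two with positive weights, so it suffices to compare any two of the three. The correlation inequality of \cite{EFW} follows from the case where $uv$ contains no $\A$. The case where $uv$ contains no star gives the following.

\begin{corollary}\label{cor:exact}
Let $S\subsetneq T\subseteq[n-1]$, where $T\ne[n-1]$ if $n$ is odd. Then $p(S)\le p(T)$, unless $n\ge4$ is even, $S=\{2,\dots,n-2\}$ and $|T|=n-2$.
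\end{corollary}

We also obtain an extension of Theorem~\ref{thm:EFW}.

\begin{theorem}\label{thm:blocks}
Let $w$ be any pattern with two descending blocks of lengths $a\ge b\ge1$. Form $w'$ by changing their lengths to $a+1$ and $b-1$, keeping the words carried by the other blocks. Then $p(w')\ge p(w)$, unless $w'$ is a single block of odd length. For two ascending blocks, we always have $p(w')\le p(w)$.
\end{theorem}

The proofs are completed in Section~\ref{sec:free}. They use Theorem~\ref{thm:EFW} in some boundary cases, so they do not give a new proof of that theorem.

\section{A positive expansion}\label{sec:expansion}

We use standard facts on symmetric functions from \cite[Chapter 7]{EC2}. Let $f\mapsto f(t)$ be the specialisation $h_m\mapsto(1+mt)/m!$, or equivalently $\sum e_mz^m\mapsto e^z/(1-tz)$. If $f$ is homogeneous of degree $n$, then
\[
f(t)=\sum_j\langle f,e_jh_1^{n-j}\rangle\frac{t^j}{(n-j)!}.
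\]
If $f$ is also nonzero and Schur positive, we put
\[
R_f=\frac{f(t)}{f(0)}=\sum_j(n)_j\,q_j(f)\,t^j,\qquad
q_j(f)=\frac{\langle f,e_jh_1^{n-j}\rangle}{\langle f,h_1^n\rangle}.
\]
By Pieri's rule, $1=q_0=q_1\ge q_2\ge\dots\ge q_n\ge0$ when $n\ge1$. We have $R_{fg}=R_fR_g$, and $R_f$ is a convex combination of the polynomials $R_\lambda=R_{s_\lambda}$ for which $s_\lambda$ occurs in $f$. The degree of $R_\lambda$ is the number of rows of $\lambda$.

For finite sets $I,J$ of integers with $|I|=|J|$, let $[I|J]=\det(h_{x-y})_{x\in I,y\in J}$. By the Jacobi--Trudi identity this is zero or a skew Schur function. The ribbon Schur function of $S\subseteq[n-1]$ is $\rho_S=[S\cup n\,|\,S\cup0]$. For a pattern $w$, let $\rho_w$ be the product of the ribbon Schur functions of its blocks, and write $R_w=R_{\rho_w}$. Finally, define a linear functional by
\[
\Psi_N(t^j)=\frac{(-1)^j}{(N)_j},\qquad 0\le j\le N.
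\]
The next lemma is a form of a result of Gessel and Reutenauer \cite{GR}.

\begin{lemma}\label{lem:p}
We have $p(w)=\Psi_n(R_w)=\sum_j(-1)^jq_j(\rho_w)$.
\end{lemma}

\begin{proof}
We claim that $n!\rho_w(0)$ permutations and $n!\Psi_n(\rho_w(t))$ derangements follow $w$. If $w$ contains no $\A$, then $\rho_w=\prod e_{a_i}$. The first number is then a multinomial coefficient, and the second is the coefficient in Theorem~\ref{thm:HX}. The general case follows from $\rho_{u\A v}=\rho_{u*v}-\rho_{u\D v}$.
\end{proof}

For a word $w$ without stars, skewing $\rho_w$ by $h_1$ gives $\sum\rho_{w'}$, summed over the distinct words $w'$ obtained by deleting a letter. This gives a \emph{deletion rule}: if $w\ne\D^{n-1}$, the numbers of permutations and of derangements following $w$ are the sums of the corresponding numbers for the $w'$.

From now on, let $S\subseteq[n-1]$, $i\in[n-1]\setminus S$, and
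\[
T=S\cup i,\qquad k=|S|,\qquad r=n+1-k,\qquad N=n-2=k+r-3.
\]
Thus $S$ has $r-2\ge1$ ascents. Since $R_S$ and $R_T$ both begin with $1+nt$, there is a polynomial $\delta=\sum\delta_jt^j$ with
\begin{equation}\label{eq:delta}
R_T-R_S=t^2\delta,\qquad n(n-1)\bigl(p(T)-p(S)\bigr)=\Psi_N(\delta).
\end{equation}

\begin{proposition}\label{prop:exp}
Let $K=T\cup n$ and $J=S\cup0$. Then $\delta$ is a nonnegative combination of the polynomials $R_g$, where $g$ ranges over the nonzero minors
\begin{equation}\label{eq:g}
g=[K\setminus\{x,y\}\,|\,J\setminus z],\qquad x,y\in K,\quad x\le i<y,\quad z\in J.
\end{equation}
Such a minor has degree $n+i-x-y+z\le2N+1$, and its Schur constituents have at most $k$ rows and $r$ columns. Moreover, $\delta_1\le2N\delta_0$.
\end{proposition}

\begin{proof}
Let $H_t=(h_{x-y}(t))_{x,y\in\mathbb Z}$, and write $[\,\cdot\,|\,\cdot\,]_t$ for its minors. Since $h_m(t)-h_m(0)=th_{m-1}(0)$, finitely supported row and column vectors $\eta,\xi$ satisfy
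\begin{equation}\label{eq:bil}
\eta H_t\xi-\eta H_0\xi=t\sum_x\eta_x(H_0\xi)_{x-1}=t\sum_z(\eta H_0)_{z+1}\xi_z.
\end{equation}
Put $\epsilon(U,x)=(-1)^{|\{y\in U:y>x\}|}$. Let $\eta(t)$ be supported on $K$, with entries $\epsilon(K,x)[K\setminus x|J]_t$. By Laplace expansion, $\eta(t)H_t$ vanishes on $J$, and equals $\epsilon(J,z)[K|J\cup z]_t$ at $z\notin J$. Likewise, for $|V|=|U|+1$, let $\xi^{U,V}(t)$ be supported on $V$, with entries $\epsilon(V,z)[U|V\setminus z]_t$. Then $H_t\xi^{U,V}(t)$ vanishes on $U$, and equals $\epsilon(U,x)[U\cup x|V]_t$ at $x\notin U$.

Let $I=S\cup n$, and apply \eqref{eq:bil} to $\eta(t)$ and $\xi^{I,J\cup i}(0)$. Only the index $i$ contributes to the left side, so
\[
\rho_T(t)\rho_S(0)-\rho_S(t)\rho_T(0)
=t\sum_{x\in K,\ x-1\notin I}\pm[K\setminus x|J]_t\,[I\cup\{x-1\}|J\cup i]_0.
\]
The sign is $\epsilon(K,x)\epsilon(I,x-1)$, which is positive for $x\le i$ and negative for $x>i$. Writing $P_x=R_{[K\setminus x|J]}$ and omitting zero minors, we get
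\[
t\delta=\sum_{x\le i}\gamma_xP_x-\sum_{y>i}\gamma_yP_y
\]
with nonnegative constants $\gamma_x$. Setting $t=0$ shows that the two sums have the same total weight. Hence $t\delta$ is a nonnegative combination of differences $P_x-P_y$ with $x\le i<y$.

For such a pair, let $L=K\setminus\{x,y\}$ and apply \eqref{eq:bil} to $\eta(0)$ and $\xi^{L,J}(t)$. Now $\eta H_0\xi=0$, and $\epsilon(J,z+1)=\epsilon(J,z)$ when $z+1\notin J$. Therefore
\begin{multline*}
[K\setminus x|J]_t[K\setminus y|J]_0-[K\setminus y|J]_t[K\setminus x|J]_0\\
=t\sum_{z\in J,\ z+1\notin J}[L|J\setminus z]_t\,[K|J\cup\{z+1\}]_0.
\end{multline*}
This proves the expansion. The degree bound follows from $x\ge1$, $y\ge i+1$ and $z\le n-1$. The outer shape of $g$ has at most $k$ rows, each of length at most $n-(k-1)=r$.

In particular $q_3(\rho_T)\ge q_3(\rho_S)$ for $n\ge3$. Apply this to the complements of $T$ and $S$. Complementation exchanges $e_j$ and $h_j$, and $h_3=e_1^3-2e_1e_2+e_3$, so it replaces $q_3$ by $1-2q_2+q_3$. Thus $q_3(\rho_T)-q_3(\rho_S)\le2(q_2(\rho_T)-q_2(\rho_S))$, which is the last assertion. For $n=2$ that assertion is trivial.
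\end{proof}

\section{A reduction to rectangles}\label{sec:rect}

In this section and the next, $\lambda$ is any partition with at most $k$ rows and $r$ columns, and $n=k+r-1$. Put $x_l=\lambda_l+k-l$ for $1\le l\le k$, and
\[
B_b^r=\sum_j\binom bj r^{(j)}t^j.
\]
The expansion in the next lemma is a case of the binomial formula of Okounkov and Olshanski \cite{OO}, and its weights form a discrete B-spline; see \cite{BO}. We include a proof by the classical method of knot insertion.

\begin{lemma}\label{lem:spline}
We have $R_\lambda=\sum_{b=0}^k\theta_bB_b^r$, where $\theta$ is a probability distribution with mean $|\lambda|/r$, and $\theta_b=0$ if $b$ exceeds the number of rows of $\lambda$.

If $k,r\ge2$ and $\lambda$ has exactly $k$ rows, put $\omega_l=\theta_{k-l}/\theta_k$ and $\Omega=\sum_{l\ge0}\omega_l$. Then
\[
\Omega=\frac{(n)_k}{\prod x_l},\qquad
\omega_1=r-1-n\prod_l\Bigl(1-\frac1{x_l}\Bigr),\qquad
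\omega_2\le\frac r2\,\omega_1.
\]
\end{lemma}

\begin{proof}
Consider the Vandermonde determinant $\det((x)_m)$, with rows $x=x_k,\dots,x_1,X$ and columns $0\le m\le k$. In the expansion along the last row, the minor of $(X)_{k-j}$ is $s_{\lambda/1^j}(0)\prod x_l!$. Since $s_{\lambda/1^j}(0)=[t^j]s_\lambda(t)$, the linear bijection $t^j\mapsto(-1)^j(X)_{k-j}$ sends $R_\lambda$ to
\[
F(X)=\prod_l(X-x_l).
\]
Call the $r$ non-roots in $\{0,\dots,n\}$ holes, and let $y,y'$ be the smallest and largest holes. If a root $x$ lies between them, then $X-x$ is a convex combination of $X-y$ and $X-y'$. Either replacement reduces the distance between the extreme holes. So $F$ is a convex combination of the polynomials whose holes are consecutive, namely
\[
(X)_{k-b}(X-k+b-r)_b=(-1)^b(X)_{k-b}(n-X)_b,\qquad 0\le b\le k.
\]
By Vandermonde's convolution, these are the images of the $B_b^r$. Comparing linear coefficients and degrees completes the first part.

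Evaluating the combination at $X=0,1,2$ gives $\prod x_l=\theta_k(n)_k$ and
\[
\frac{F(1)}{F(0)}=\frac{r-1-\omega_1}{n},\qquad
\frac{F(2)}{F(0)}=\frac{(r-1)(r-2)-2(r-1)\omega_1+2\omega_2}{n(n-1)}.
\]
The bound on $\omega_2$ is thus equivalent to $(n-1)F(2)/F(0)\le(r-2)F(1)/F(0)$. If $x_k=1$, the right side is zero and the left side is nonpositive. Otherwise $F(1)/F(0)>0$, and
\[
\frac{F(2)}{F(1)}=\prod_l\frac{x_l-2}{x_l-1}\le\prod_{x=r}^n\frac{x-2}{x-1}=\frac{r-2}{n-1}.\qedhere
\]
\end{proof}

Both $\log x$ and $\log(1-1/x)$ are increasing and concave. Hence the expressions for $\Omega$ and $\omega_1$ weakly decrease if we increase $\lambda_1$, or replace $\lambda$ by a weakly decreasing real sequence of length $k$ that it dominates. In particular, if $|\lambda|\le2k+2r-5$, then
\begin{equation}\label{eq:Om}
\Omega\ge\prod_{l=0}^{k-1}\frac{r+l}{m+l},\qquad
\omega_1\ge\frac{k(r-m)}{m+k-1},\qquad\text{where } m=2+\frac{2r-5}k.
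\end{equation}
For fixed $k\ge3$, each factor $(r+l)/(m+l)$ increases with $r$.

Next we evaluate the rectangles. For any $M\ge b$, the identity $(b)_j/(M)_j=\binom{M-j}{b-j}/\binom Mb$ gives
\begin{equation}\label{eq:psi}
\binom Mb\Psi_M(B_b^r)=[x^b]\frac{1}{(1+x)^r(1-x)^{M-b+1}}
=[x^b]\frac{(1-x)^{b+r-1-M}}{(1-x^2)^r}.
\end{equation}
This is nonnegative if $b+r-1\le M$. We need $M=N=k+r-3$, so only $b=k-1$ and $b=k$ can cause trouble.

\begin{lemma}\label{lem:psi}
Let $r\ge3$ and $\psi_b=\Psi_N(B_b^r)$. Then $\psi_b\ge0$ for $b\le k-2$, and $\psi_{k-1}>0$ if $k$ is odd. Also $\psi_0\ge\psi_1\ge\dots\ge\psi_{k-3}$. For $k\ge3$, the ratios $\varphi_b=\psi_b/|\psi_{k-1}|$ satisfy
\[
\renewcommand{\arraystretch}{1.5}
\begin{array}{c|cccc}
&\varphi_k&\varphi_{k-1}&\varphi_{k-2}&\kappa:=\varphi_{k-3}\\\hline
k\text{ odd}&-\frac{2k}{r-2}&1&0&\frac{r-1}{2(k-2)}\\
k\text{ even}&\frac{2(k+r-1)}{r-2}&-1&\frac{r-1}{k-1}&\frac{r-1}{2(k-1)}
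\end{array}
\]
\end{lemma}

\begin{proof}
Pascal's rule gives $\psi_b-\psi_{b+1}=\frac rN\Psi_{N-1}(B_b^{r+1})$, which is nonnegative for $b\le k-4$. Let $A_l=\binom{r+l-1}l$. The values of \eqref{eq:psi} at $b=k,k-1,k-2,k-3$ are
\[
\begin{array}{ll}
-2A_l,\quad A_l,\quad 0,\quad lA_l/r&\text{if }k=2l+1,\\
A_l+A_{l-1},\quad -A_{l-1},\quad A_{l-1},\quad (l-1)A_{l-1}/r&\text{if }k=2l.
\end{array}
\]
It remains to divide by $\binom Nb$.
\end{proof}

\section{An inequality for small diagrams}\label{sec:small}

The bound on the degree in Proposition~\ref{prop:exp} keeps the weights $\theta_b$ from concentrating on the one negative entry of the table.

\begin{proposition}\label{prop:small}
Let $k\ge3$, $r\ge5$ and $|\lambda|\le2N+1$. If $k\le4$, assume also $|\lambda|\le3N-6$. Then $\Psi_N(R_\lambda)\ge0$.
\end{proposition}

\begin{proof}
If $\lambda$ has fewer than $k$ rows and $k$ is odd, the claim follows from Lemmas~\ref{lem:spline} and~\ref{lem:psi}. If it has fewer than $k$ rows and $k$ is even, we use the odd case with parameters $(k-1,r+1)$, which have the same $N$. So assume that $\lambda$ has exactly $k$ rows, and put $G=\sum_l\omega_l\varphi_{k-l}$. This has the sign of $\Psi_N(R_\lambda)$.

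\smallskip
\emph{The case $k=3$.} Put $M=N-2$ and $a_l=M-x_l$. Then
\[
-4\le a_1<a_2<a_3\le M-1,\qquad a_1+a_2+a_3=3M-|\lambda|-3\ge-3.
\]
If $a_1\ge-2$, then $\lambda$ has at most $M$ columns, and we apply Lemma~\ref{lem:spline} and \eqref{eq:psi} with that number of columns. Let therefore $a_1\in\{-3,-4\}$. The number $(N)_3\Psi_N(R_\lambda)$ is the image of $F$ under the functional $(X)_j\mapsto M^{(j)}$. This sends the first three powers of $X-M$ to $0$, $2M$ and $6M$, so
\[
(N)_3\Psi_N(R_\lambda)=a_1a_2a_3+2M(a_1+a_2+a_3+3).
\]
If $a_2a_3\le0$ we are done. Otherwise $a_2,a_3>0$. With $s=a_2+a_3\le2M-3$, the right side is at least $-(s^2-1)+2M(s-1)\ge0$.

\smallskip
\emph{The case $k=5$.} Here $\psi_0=1$ and $\psi_1=2/N$, so $\varphi_b\ge\kappa(3-b)/2$ for $b\le3$. The mean of $\theta$ is at most $(2r+5)/r\le3$. Subtracting $\kappa(3-b)/2$ from every $\varphi_b$ therefore gives
\[
G\ge-\frac{10}{r-2}+\kappa+\Bigl(1+\frac\kappa2\Bigr)\omega_1,\qquad\kappa=\frac{r-1}6.
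\]
For $r\ge6$, \eqref{eq:Om} gives $\omega_1\ge5(3r-5)/(2r+25)\ge65/37$, and so $G>0$. For $r=5$ we need $\omega_1\ge2$. The rectangle $(3^5)$ has $R_\lambda=B_5^3$ and is covered by \eqref{eq:psi}. Any other $\lambda$ dominates $(4,3,3,3,2)$ once its first row is lengthened to make the size $15$. Hence $\omega_1\ge4-9\cdot\frac7{32}>2$.

\smallskip
\emph{Odd $k\ge7$.} Since $\omega_1\ge\frac2{r+2}(\omega_1+\omega_2)$, we have
\[
G\ge-\frac{2k}{r-2}+\min\Bigl(\kappa,\frac2{r+2}\Bigr)(\Omega-1).
\]
It suffices to show that
\begin{equation}\label{eq:need}
\Omega-1\ge\max\Bigl(\frac{4k(k-2)}{(r-1)(r-2)},\frac{k(r+2)}{r-2}\Bigr).
\end{equation}
For $r\ge6$, the right side is at most $\max(k^2/5,2k)$, while \eqref{eq:Om} gives
\[
\Omega-1\ge\prod_{l=0}^{k-1}\frac{6+l}{3+l}-1=\frac{k^3+12k^2+47k}{60},
\]
which is larger. For $r=5$, comparison with the partition $(3^5,2^{k-5})$ of $2N+1$ gives $\Omega\ge(k^2-9)(k+4)/24$. If $k=7$, then \eqref{eq:need} follows from $52/3\ge49/3$. If $k\ge9$, it follows from $13(k^2-9)\ge8k(k-2)+24$.

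\smallskip
\emph{Even $k$.} The mean of $\theta$ is at most $b_0=(2k+2r-5)/r$, and $2<b_0<k$. Put $\mu=\kappa/b_0$ if $k\ge6$, and $\mu=\kappa/(b_0-1)$ if $k=4$. Then $\varphi_b\ge\mu(b_0-b)$ for $b\le k-2$; for $k=4$ this uses $(\varphi_0,\varphi_1,\varphi_2)=(N\kappa,\kappa,2\kappa)$. Subtracting this linear function and using $\omega_1\le r-1$, we get
\[
G\ge\varphi_k+\mu(k-b_0)+\omega_1\bigl(\mu(k-1-b_0)-1\bigr)\ge\omega_1(U+V-1),
\]
where
\[
U=\frac{2(k+r-1)}{(r-1)(r-2)},\qquad V=\frac{\mu(k-3)(r-2)}{r-1}.
\]
For $k=4$ we have $UV=r/(3(r-1))$. For $k\ge6$,
\[
UV=\frac{k-3}{k-1}\cdot\frac r{r-1}\cdot\frac{k+r-1}{2k+2r-5}>\frac3{10}.
\]
In both cases $U+V\ge2\sqrt{UV}>1$.
\end{proof}

\section{Exact descent sets}\label{sec:exact}

We now prove Theorem~\ref{thm:main} for words without stars, in three lemmata. The first treats patterns with few ascents and contains all the exceptions. For it we put $\alpha=\binom{a+b}a$ and
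\[
E(a,b,c)=\alpha\,d(a+b,c)-d(a,b,c).
\]
By Theorem~\ref{thm:EFW}, $E(a,b,c)\ge0$ if $c\ge1$. By Theorem~\ref{thm:HX}, $d(\mathbf a)$ equals $(-1)^{\sum a_i}$ plus the sum of the values obtained by lowering one positive part by one. Thus $d(m,1)=\lceil m/2\rceil$, and for $a,b,c\ge1$,
\begin{multline*}
E(a,b,c)=E(a-1,b,c)+E(a,b-1,c)+E(a,b,c-1)\\+(-1)^{a+b+c}(\alpha-1).
\end{multline*}
When $a+b+c$ is even, it follows that
\begin{equation}\label{eq:E}
E(a,b,c)\ge\begin{cases}\alpha-1&\text{if }c\ge2,\\ \alpha-1-d(a,b)&\text{if }c=1.\end{cases}
\end{equation}
When $a+b$ is odd, comparing $(a,b)$ with $(a+b-1,1)$ in Theorem~\ref{thm:EFW} gives
\begin{equation}\label{eq:dab}
d(a,b)\le\alpha\,\frac{a+b-1}{2(a+b)}\le\frac{\alpha-1}2.
\end{equation}
We write $p_*$ and $R_*$ for $p$ and $R$ of the pattern obtained from $S$ by placing a star at $i$.

\begin{lemma}\label{lem:fewasc}
Let $r\le4$. Then $p(T)<p(S)$ in cases (i) and (ii) of Theorem~\ref{thm:main}, and $p(T)\ge p(S)$ otherwise.
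\end{lemma}

\begin{proof}
If $r=3$, then $T=[n-1]$. For even $n$ we have $p(T)=1$. For odd $n$ we have $p(T)=0$, while $p_*>0$ by Theorem~\ref{thm:EFW}.

Let $r=4$. After reflection, the descending runs of $S$ have lengths $a,b,c$, and those of $T$ have lengths $a+b,c$. Put $Z=n!/(a!\,b!\,c!)$ and $\beta=\binom{b+c}b$, and let $\chi$ be $1$ for even $n$ and $0$ for odd $n$. Then
\[
p(T)=\frac{d(a+b,c)-\chi}{Z/\alpha-1},\qquad p_*=\frac{d(a,b,c)-d(a,b+c)}{Z-Z/\beta},
\]
and hence
\begin{equation}\label{eq:Z}
Z\bigl(p(T)-p_*\bigr)=E(a,b,c)-\alpha\bigl(\chi-p(T)\bigr)+\frac{E(b,c,a)}{\beta-1}.
\end{equation}
This is nonnegative for odd $n$, so let $n$ be even. If $c=1$, then $p(T)=(a+b-1)/(2(a+b))$. By \eqref{eq:E} and \eqref{eq:dab}, the first two terms of \eqref{eq:Z} therefore sum to at least $-1$ for every $c$. If $a\ge2$, the last term is at least $1$, and we are done.

If $a=1$ and $c\ge2$, the same bounds show that \eqref{eq:Z} is at least $\alpha p(T)-\frac12$. At least a third of all permutations of $[n-1]$ are derangements, so Theorem~\ref{thm:EFW} gives
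\[
d(a+b,c)-1=d(a+b-1,c)+d(a+b,c-1)\ge\frac13\binom nc.
\]
Thus $p(T)\ge1/3$, which suffices since $\alpha\ge2$.

There remains $a=c=1$, which is case (ii). Here $k=n-3$ is odd, $\rho_T=s_{(2,1^{n-2})}$, and the starred pattern gives $e_1s_{(2,1^{n-3})}$. From $R_{(2,1^{m-2})}=1+mtB^1_{m-2}$ we find
\begin{equation}\label{eq:exc}
R_T-R_*=t^2\bigl((n-1)B_k^2-B_k^1\bigr).
\end{equation}
As $N=k+1$, \eqref{eq:psi} gives $\Psi_N(B_k^2)=0<\Psi_N(B_k^1)$. So $p(T)<p_*$.
\end{proof}

\begin{lemma}\label{lem:fewdes}
If $r\ge5$ and $k\le2$, then $p(T)\ge p(S)$.
\end{lemma}

\begin{proof}
For $k=0$ we have $p(S)=0$.

Let $k=1$, so that $n\ge5$. After reflection, $S=\{a\}$ with $a<i$. Then $y=n$ in \eqref{eq:g}, so $g=h_m$ with $m\le i$, and $\Psi_N(R_g)=1-m/N$. This leaves only $i=n-1$. Put $b=n-1-a$. Lemma~\ref{lem:p}, applied to $(h_ah_b-h_{n-1})h_1$ and $h_ah_{b+1}-h_n$, gives
\[
(n)_3\bigl(p_*-p(S)\bigr)=b(b-1)+\frac{(n-3)ab}{\binom{n-1}a-1}-\frac{(n-2)a(b+1)}{\binom na-1}.
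\]
For $b=1$ this is $(n-1)(n-5)/(n+1)\ge0$. Let $b\ge2$. For $a=1$ it is $b(b-1)-1>0$. For $a=2$ the last fraction is $4(n-2)/(n+1)\le b(b-1)$. For $a\ge3$ the last fraction is at most $(n-2)n^2/(4\binom n3-4)<2$.

Let $k=2$, so that $n\ge6$. A minor $g=[\{l_1<l_2\}|\{j_1<j_2\}]$ equals $h_ah_b-h_{a'}h_{b'}$, where $a=l_2-j_2$, $b=l_1-j_1$, $a'+b'=a+b$ and $a'>\max(a,b)$. Thus $(1+at)(1+bt)$ is either $R_g$ or a convex combination of $R_g$ and $(1+a't)(1+b't)$. It follows that $[t^2]R_g\ge ab$. If $a+b\le N$, then clearly $\Psi_N(R_g)\ge0$. Otherwise,
\[
N(N-1)\Psi_N(R_g)\ge(N-a)(N-b)+(a+b-N)
\]
gives the same conclusion provided that $a,b\le N$.

By reflection assume $i>\min S$. If $a$ or $b$ exceeds $N$, then $l_2=n$. Hence $S=\{s,y\}$ with $s<i<y$, and $b\le l_1\le i\le N$. So $a=n-1$, which forces $s=1$. Applying the same argument to the reflected pair, we are left with $S=\{1,n-1\}$.

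For this set, the deletion rule gives $p(S)=2(n-3)/(n^2-3n+1)$. With $j=n-i$ we have $R_*=(1+it+it^2)(1+jt+jt^2)$ and $ij\ge2(n-2)$. Therefore
\[
p_*\ge\frac{ij+n}{(n)_2}-\frac{2ij}{(n)_3}\ge\frac{3n-8}{n(n-1)}>p(S).
\]
The last inequality is equivalent to $n^3-9n^2+21n-8>0$, which holds for $n\ge6$.
\end{proof}

\begin{lemma}\label{lem:generic}
If $r\ge5$ and $k\ge3$, then $p(T)\ge p(S)$.
\end{lemma}

\begin{proof}
By \eqref{eq:delta} and Propositions~\ref{prop:exp} and~\ref{prop:small}, a counterexample needs $k\le4$ and a minor \eqref{eq:g} of degree greater than $3N-6$. This forces $N\le6$, so $(n,k)$ is $(7,3)$, $(8,3)$ or $(8,4)$. The unreduced fractions below are computed by the deletion rule.

For $n=7$, the sets of size three and four are, up to reflection,
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{cccccccccc}
123&124&125&126&134&135&136&145&234&235\\
\frac7{20}&\frac{33}{90}&\frac{41}{111}&\frac{19}{55}&\frac{41}{111}&\frac{102}{272}&\frac{66}{181}&\frac{49}{132}&\frac{21}{55}&\frac{69}{181}\\[2pt]\hline
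1234&1235&1236&1245&1246&1256&1345&1346&2345\\
\frac6{15}&\frac{26}{64}&\frac{20}{50}&\frac{40}{99}&\frac{62}{155}&\frac{28}{71}&\frac{32}{78}&\frac{68}{169}&\frac{12}{29}
\end{array}
\]
The two rows of proportions are separated by $0.39$.

For $n=8$ the degree must be $13$, so $x=1$, $y=i+1$ and $z=7$. The same applies to the reflected pair. Hence $\{1,i-1,i+1,7\}\subseteq S$, and we may assume $i\le4$. This leaves six pairs:
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|cccccc}
S&137&1347&1357&1367&1247&1357\\
i&2&2&2&2&3&4\\\hline
p(S)&\frac{138}{407}&\frac{244}{643}&\frac{528}{1385}&\frac{216}{573}&\frac{200}{531}&\frac{528}{1385}\\
p(T)&\frac{46}{125}&\frac{35}{85}&\frac{132}{323}&\frac{63}{155}&\frac{35}{85}&\frac{150}{365}
\end{array}
\]
In each of them $p(T)>p(S)$.
\end{proof}

\section{Patterns with free positions}\label{sec:free}

To separate one block from the others, we use an algebraic form of a device from \cite{EFW}, where permutations are sorted by the number $s$ of large values in the first blocks. For nonzero Schur positive $f$ of degree $m$, let
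\[
\Gamma_s(f)=\sum_{j=0}^m(-1)^jq_j(f)\binom{m-j}s.
\]
Thus $p(w)=\Gamma_0(\rho_w)$. For $f,f'$ of equal degree, write $f\preceq f'$ if $\Gamma_s(f)\le\Gamma_s(f')$ for all $s\ge1$, and also $(\Gamma_0+\Gamma_1)(f)\le(\Gamma_0+\Gamma_1)(f')$.

\begin{lemma}\label{lem:prod}
If $f\preceq f'$ and $g$ is nonzero and Schur positive of degree $\ell\ge1$, then $\Gamma_0(fg)\le\Gamma_0(f'g)$.
\end{lemma}

\begin{proof}
From $R_{fg}=R_fR_g$ and Vandermonde's convolution,
\begin{equation}\label{eq:prod}
\begin{split}
\binom{m+\ell}m\Gamma_0(fg)&=\sum_{j,l}(-1)^{j+l}q_j(f)q_l(g)\binom{m-j+\ell-l}{m-j}\\
&=\sum_s\Gamma_s(f)\Gamma_s(g).
\end{split}
\end{equation}
Each $\Gamma_s(g)$ is an alternating sum of weakly decreasing nonnegative terms. Hence $\Gamma_s(g)\ge0$ and $\Gamma_1(g)\ge\ell-(\ell-1)=1\ge\Gamma_0(g)$. So \eqref{eq:prod} is a nonnegative combination of $(\Gamma_0+\Gamma_1)(f)$ and the $\Gamma_s(f)$ with $s\ge1$.
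\end{proof}

\begin{lemma}\label{lem:prec}
For all $S$ and $T=S\cup i$, we have $\rho_S\preceq\rho_T$.
\end{lemma}

\begin{proof}
Let $\sigma_s=\Gamma_s(\rho_T)-\Gamma_s(\rho_S)$. Define functionals on polynomials of degree at most $k$ by $c_l(t^j)=\binom{k-j}l\Psi_N(t^j)$. Vandermonde's convolution gives
\begin{align}
n(n-1)\sigma_s&=\sum_l\binom{r-3}{s-l}c_l(\delta),\label{eq:sig}\\
c_l(B_b^r)&=\sum_j\binom bj\binom{k-b}{l-j}\psi_{b-j}.\notag
\end{align}
The last sum involves only $\psi_0,\dots,\psi_{k-l}$, and $\delta$ is a nonnegative combination of the $B_b^r$. By Lemma~\ref{lem:psi}, $c_l(\delta)\ge0$ for $l\ge2$, and also for $l=1$ when $k$ is odd.

Suppose first that $r=3$. Then \eqref{eq:sig} gives $\sigma_s\ge0$ for $s\ge2$. We have $\rho_T=e_n$ and $\rho_S+\rho_T=e_ae_b$, where $a=i$ and $b=n-i$. Up to a common positive factor, $\sigma_s$ is thus $\alpha(\Gamma_s(e_n)-\Gamma_s(e_ae_b))$. For $s=1$ this equals $E(a,b,1)\ge0$, by \eqref{eq:prod} with $g=h_1$. For $s=0$ it is nonnegative if $n$ is even, and equals $-d(a,b)$ if $n$ is odd. In the latter case, $\sigma_0+\sigma_1\ge0$ by \eqref{eq:E} and \eqref{eq:dab}.

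Now let $r\ge4$. We claim that $c_1(\delta)\ge0$ for even $k$ too. For $k=0$ it is zero, and for $k=2$ it is $2\delta_0-\delta_1/N\ge0$. For $k=4$ we have $N=r+1\ge5$, and the numbers $Nc_1(B_b^r)$ for $b=0,\dots,4$ are
\[
4N,\qquad N+3,\qquad 6,\qquad 6-\frac6{N-2},\qquad -\frac{24}{N-2}.
\]
They are at least $\frac83(5-2b)$. Hence $Nc_1(\delta)\ge\frac83(5\delta_0-2\delta_1/r)\ge0$, again by $\delta_1\le2N\delta_0$.

For even $k\ge6$, the ratio $c_1(B_b^r)/|\psi_{k-1}|$ equals $-k$ at $b=k$, equals $r-2$ at $b=k-1$, and is at least $k\kappa$ for smaller $b$. So it is at least $3/2$ for all $b<k$. It is therefore enough that $\Omega\ge1+2k/3$ for each $\lambda$ with $k$ rows and $|\lambda|\le2N+1$. By \eqref{eq:Om},
\[
\Omega\ge\prod_{l=0}^{k-1}\frac{8+2l}{5+2l}.
\]
This product exceeds $5$ for $k=6$, and the bound follows by induction from $\frac{8+2k}{5+2k}\ge\frac{5+2k}{3+2k}$. This proves the claim.

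Outside case (ii), Section~\ref{sec:exact} gives $c_0(\delta)\ge0$, and so every $\sigma_s$ is nonnegative. In case (ii) we have $r=4$, and \eqref{eq:sig} gives $\sigma_s\ge0$ for $s\ge2$. Moreover, $n\,(\sigma_0+\sigma_1)=\Psi_{N+1}(\delta)$. By \eqref{eq:exc}, $\delta$ is a positive multiple of $(n-1)B_k^2-B_k^1$. With $k=2l+1$, formula \eqref{eq:psi} gives
\[
\binom{k+2}k\Psi_{N+1}\bigl((n-1)B_k^2-B_k^1\bigr)=(n-3)\binom{l+2}2>0.
\]
Thus $\sigma_0+\sigma_1>0$. Since $\sigma_0<0$, also $\sigma_1>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $uv$ has no star, use Lemmas~\ref{lem:fewasc}--\ref{lem:generic}. Otherwise $\rho_{u\A v}=\rho_Sg$ and $\rho_{u\D v}=\rho_Tg$, where $S$ and $T$ describe the block containing the changed letter and $g$ has positive degree. Now use Lemmas~\ref{lem:prod} and~\ref{lem:prec}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:exact}]
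If $T=[n-1]$, then $n$ is even and $p(T)=1$. Otherwise add the elements of $T\setminus S$ one at a time. Only the last step can be exceptional, and only if it starts from $\{2,\dots,n-2\}$. If $|T\setminus S|\ge2$, we can choose the last element so as to avoid this.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:blocks}]
We show that $e_ae_b\preceq e_{a+1}e_{b-1}$ by induction on $a+b$, using a recursion from \cite{EFW}. Put $\sigma_s(a,b)=\Gamma_s(e_{a+1}e_{b-1})-\Gamma_s(e_ae_b)$. The case $b=1$ follows from Lemma~\ref{lem:prec}. For $b\ge2$, Theorem~\ref{thm:EFW} gives $\sigma_0(a,b)\ge0$. Skewing by $h_1$ shows that
\[
(a+b)q_j(e_ae_b)=a\,q_j(e_{a-1}e_b)+b\,q_j(e_ae_{b-1})\qquad(j<a+b).
\]
For $s\ge1$ it follows that
\[
(a+b)\sigma_s(a,b)=a\,(\sigma_s+\sigma_{s-1})(a-1,b)+(b-1)(\sigma_s+\sigma_{s-1})(a,b-1).
\]
The first term vanishes if $a=b$, so the right side is nonnegative by induction. If $w$ has further blocks, we conclude by Lemma~\ref{lem:prod}. If not, the assertion is contained in Theorem~\ref{thm:EFW}.

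For ascending blocks, $R_{h_ah_b}-R_{h_{a+1}h_{b-1}}=(a-b+1)t^2$. Hence $\Gamma_s(h_{a+1}h_{b-1})\le\Gamma_s(h_ah_b)$ for every $s\ge0$, and \eqref{eq:prod} applies.
\end{proof}

\section{Open problems}

Theorem~\ref{thm:main} does not extend to stochastic monotonicity of the number of fixed points. For $n\ge4$, the descent sets $\{n-2\}$ and $\{n-2,n-1\}$ each belong to exactly one transposition, and the second class is the smaller. So the extra descent raises the probability of having at least $n-2$ fixed points. Two other extensions remain open.

\begin{problem}
Give an injective proof of Theorem~\ref{thm:main}.
\end{problem}

Adjacent descents are negatively correlated, so the FKG inequality cannot be combined with Corollary~\ref{cor:exact} to answer the next question.

\begin{problem}
Let $\mathcal U$ be a nonempty family of subsets of $[n-1]$, closed under taking supersets, with $\mathcal U\ne\{[n-1]\}$. Is having descent set in $\mathcal U$ always nonnegatively correlated with being a derangement?
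\end{problem}

\end{document}
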